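\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\add}{\Diamond^{+}}
\newcommand{\aadd}{\Diamond^{-}}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\NTWO}{\textsc{N2ExpTime}}
\newcommand{\NTHREE}{\textsc{N3ExpTime}}

\title{Proof Systems for the Natural Logic\\ of Inclusion and Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
The natural logic of MacCartney and Manning adds exclusion and exhaustion to
monotonicity reasoning. Icard gave it a typed semantics and a sound calculus,
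whose completeness has remained open. We show that no sound calculus with
boundedly many premises per rule is complete, even if \emph{reductio ad
absurdum} is allowed. For operators on predicates, the obstacle lies in
statements which compare operators: without them, there is a complete calculus
and a polynomial-time decision procedure. We also prove that entailment is
decidable in general. It is co-\NTWO-complete for operators on predicates, and
co-\NTHREE-complete for the whole language.
\end{abstract}

\tableofcontents

\section{Introduction}
The monotonicity calculus of van Benthem~\cite{vB} and S\'anchez
Valencia~\cite{SV} explains many everyday inferences as replacements of one
expression by a more inclusive or a less inclusive one. MacCartney and
Manning~\cite{MM} pointed out that it misses arguments as simple as
\begin{equation*}
\begin{array}{l}
\textsf{Stimpy is a cat}\\ \hline
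\textsf{Stimpy is not a poodle},
\end{array}
\end{equation*}
which rests on the fact that two nouns \emph{exclude} each other. Their system,
NatLog, records whether two expressions are related by inclusion, exclusion or
exhaustion. It composes these relations, and projects them through the
operators of a sentence. Icard~\cite{Icard} supplied a semantics, in which the
behaviour of an operator is governed by whether it is additive, multiplicative,
anti-additive or anti-multiplicative in each argument. He proved the resulting
\emph{projectivity calculus} sound. Completeness was left open (see also the
survey by Icard and Moss~\cite{IM14}). Completeness theorems have since been
obtained for monotonicity alone~\cite{IM13,IMT,MI}, but they do not cover
exclusion.

Much of the appeal of this logic is computational. It has no variables and no
Boolean term constructors, and each step in a proof inspects only one or two
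facts. For this reason it has served as the basis of practical inference
systems~\cite{AM,KRV}. One would therefore like to know whether a few more
rules of the same kind would capture all valid inferences, and how hard it is
to recognize those inferences.

We answer both questions, for three languages: (i) $\cN_0$, in which operators
take predicates as arguments, and only predicates or sentences may be compared;
(ii) $\cN_1$, in which the same operators may also be compared with one
another, as when one says that \textsf{and} entails \textsf{or}; and (iii)
$\cN$, in which operators may take arguments of any order. For $\cN_0$, a small
extension of the usual rules is complete, and entailment is in \PTIME. For
$\cN_1$ and $\cN$, we show that the projectivity calculus is incomplete and
cannot be repaired by adding rules with boundedly many premises, even together
with all of classical propositional reasoning. This result needs only two
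operators, each with two arguments, and survives the usual variations in the
semantics. Finally, we show that entailment is co-\NTWO-complete for $\cN_1$
and co-\NTHREE-complete for $\cN$. (\NTWO{} and \NTHREE{} are nondeterministic
doubly and triply exponential time.)

\section{Preliminaries}
\subsection{Three languages}
\paragraph{Types and domains}
The \emph{types} are $e$, $t$, and $\sigma\to\tau$ for all types $\sigma$ and
$\tau\neq e$. Types other than $e$ are \emph{Boolean}. A Boolean type has the
form $\tau=\sigma_1\to\cdots\to\sigma_k\to t$ with $k\geq0$; we call
$\sigma_1,\ldots,\sigma_k$ its \emph{places}. We write $p$ for the type
$e\to t$ of predicates.

A non-empty set $E$ of individuals determines the domains $D_e=E$,
$D_t=\{0,1\}$, and $D_{\sigma\to\tau}$, the set of all functions from
$D_\sigma$ to $D_\tau$. A \emph{point} of the Boolean type $\tau$ is an element
of $D_{\sigma_1}\times\cdots\times D_{\sigma_k}$. We identify $D_\tau$ with the
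Boolean algebra of all sets of points of $\tau$, and sets with their
characteristic functions.

\paragraph{Marks and structures}
Following Icard, we use the nine \emph{marks} of Fig.~\ref{fig:marks}, each of
which names a property of functions between Boolean algebras. A
\emph{lexicon} is a set of typed constants, with a mark assigned to each place
of each Boolean constant. Places of type $e$ are marked $\bullet$. Constants of
type $p$ are \emph{nouns}. A \emph{structure} consists of a non-empty set $E$
and a denotation in $D_\tau$ for each constant of type $\tau$. The denotation
must \emph{obey the marks}: whenever all arguments but one are fixed, the
resulting function into $\{0,1\}$ has the property named at the remaining place.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{c|l|l}
Mark & Property & Boundary condition\\ \hline
$\bullet$ & none & \\
$+$ & $x\leq y$ implies $f(x)\leq f(y)$ & \\
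$-$ & $x\leq y$ implies $f(y)\leq f(x)$ & \\
$\add$ & $f(x\vee y)=f(x)\vee f(y)$ & $f(1)=1$\\
$\boxplus$ & $f(x\wedge y)=f(x)\wedge f(y)$ & $f(0)=0$\\
$\aadd$ & $f(x\vee y)=f(x)\wedge f(y)$ & $f(1)=0$\\
$\boxminus$ & $f(x\wedge y)=f(x)\vee f(y)$ & $f(0)=1$\\
$\oplus$ & both $\add$ and $\boxplus$ & both\\
$\ominus$ & both $\aadd$ and $\boxminus$ & both
\end{tabular}
\end{center}
\caption{The nine marks.}
\label{fig:marks}
\end{figure}

No function can obey a boundary condition with value $0$ at one place and a
boundary condition with value $1$ at a different place. We assume throughout
that no constant is marked in this way. Every constant then has a
\emph{default denotation}, defined as follows. Fix an individual $\top$. For
each Boolean type, let $\chi$ be evaluation at the point whose coordinates are
$\top$ in places of type $e$ and $1$ in Boolean places. Thus $\chi$ is a
Boolean homomorphism into $\{0,1\}$. By default, a constant of type $e$ denotes
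$\top$. A constant whose $i$th place is marked $\oplus$ (or $\ominus$) sends
$(x_1,\ldots,x_k)$ to $\chi(x_i)$ (or to its negation). Any other constant
denotes $1$ if it has a place marked $\add$ or $\boxminus$, and $0$ otherwise.
These denotations obey the marks.

\paragraph{Statements}
\emph{Terms} are built from constants by well-typed application. The leftmost
constant of a term is its \emph{head}. A \emph{literal} is a term $s$ of
Boolean type or its formal complement $\bar s$; we put $\bar{\bar s}=s$. A
\emph{statement} is an expression $l\sq m$, where $l$ and $m$ are literals of
the same type. It is true in a structure if the denotation of $l$ is included
in that of $m$. We identify $l\sq m$ with $\bar m\sq\bar l$.

Bars never occur inside terms. They are merely a way of writing the four basic
relations between terms $r$ and $s$: inclusion $r\sq s$, its converse $s\sq r$,
exclusion $r\sq\bar s$, and exhaustion $\bar r\sq s$. The other relations used
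in \cite{MM,Icard} are truth-functional combinations of these four. We write
$\Gamma\models\gamma$ if every structure satisfying the set of statements
$\Gamma$ satisfies the statement $\gamma$. In the \emph{entailment problem},
the input is a finite $\Gamma$ and a $\gamma$, with the types and marks of
their constants written out in full.

A lexicon is \emph{plain} if each of its constants has a type
$p\to\cdots\to p\to p$ or $p\to\cdots\to p\to t$, with zero or more arguments
of type $p$. This covers nouns, sentence letters, modifiers, connectives
between predicates, and determiners. The language $\cN$ allows all lexicons and
all statements. The language $\cN_1$ allows only plain lexicons. The language
$\cN_0$ allows only plain lexicons, and only statements between literals of
type $p$ or $t$.

\subsection{Bounded proof systems}
Fix a lexicon. A \emph{compound} is a propositional formula whose atoms are
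statements. It is \emph{valid} if it is true in every structure. For $k\geq1$,
write $\Gamma\vdash_k\gamma$ if $\gamma$ is a tautological consequence of
$\Gamma$ together with the valid compounds that contain at most $k$ distinct
statements. We call a proof system \emph{bounded} if, for some $k$, whenever it
derives $\gamma$ from $\Gamma$ we have $\Gamma\vdash_k\gamma$. Bounded systems
are sound.

The notion is a generous one. Consider any collection of sound rules with at
most $k-1$ premises each. Every instance of such a rule is a valid compound in
at most $k$ statements, so the system is bounded. There may be infinitely many
rules, and they may refer to arbitrarily large contexts. The system remains
bounded if its rules mention the combined relations of \cite{MM,Icard}, or
denials of statements. It also remains bounded if we add \emph{reductio ad
absurdum} or proof by cases, since tautological consequence is closed under
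both. In particular, the projectivity calculus is bounded, as is any extension
of it by finitely many sound rules. Rules which require a constant to be fresh
are not covered by the definition.

\section{$\cN_0$: a complete system}
\label{sec:N0}
In this section, all literals have type $p$ or $t$, and by the places of a
constant we mean its places of type $p$.

We first reduce the number of marks. Complementing the value of a function
exchanges $\add$ with $\aadd$, $\boxplus$ with $\boxminus$, $\oplus$ with
$\ominus$, and $+$ with $-$. Complementing an argument turns $\aadd$ into
$\boxplus$, $\ominus$ into $\oplus$, and $-$ into $+$. By our assumption on
boundary conditions, we can therefore choose, for each constant $f$, signs for
its value and its arguments so that either
\begin{enumerate}
\item[(i)] all its places become marked $\bullet$, $+$ or $\boxplus$; or
\item[(ii)] one place becomes marked $\oplus$, and the rest $\bullet$ or $+$.
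\end{enumerate}
Fix such a choice. We write $f[l_1,\ldots,l_k]$ for the term
$f(s_1)\cdots(s_k)$, barred if the value is complemented, where $l_i$ is $s_i$,
barred if the $i$th argument is complemented. For the rest of the section,
marks are those obtained after complementing. The \emph{active} places of $f$
are those marked $+$ or $\boxplus$ in case (i), and the one marked $\oplus$ in
case (ii).

Let $\mathsf N$ consist of the following rules, where $\varphi$ is any
statement of $\cN_0$:
\[
\frac{}{l\sq l}\,\text{(Refl)}\qquad
\frac{l\sq m\quad m\sq m'}{l\sq m'}\,\text{(Trans)}\qquad
\frac{l\sq\bar l}{l\sq m}\,\text{(Empty)}\qquad
\frac{l\sq\bar l\quad\bar l\sq l}{\varphi}\,\text{(Abs)}
\]
\[
\frac{l_i\sq m_i\ \text{ for all active } i}{f[\vec l\,]\sq f[\vec m]}\,\text{(P1)}
\qquad
\frac{l_j\sq\bar m_j}{f[\vec l\,]\sq\overline{f[\vec m]}}\,\text{(P2)}
\qquad
\frac{\bar l_j\sq m_j}{\overline{f[\vec l\,]}\sq f[\vec m]}\,\text{(P3)}.
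\]
In (P2), the place $j$ is marked $\boxplus$ or $\oplus$; in (P3), it is marked
$\oplus$. Each of (P1)--(P3) has the further premises $l_i\sq m_i$ and
$m_i\sq l_i$ for every place $i$ marked $\bullet$. Premises of the form
$l\sq l$ are omitted.

By changing one argument at a time with (P1), and using (Trans), we can derive
every instance of these rules from instances with at most two premises. The
instances of (P1)--(P3) in which $\vec l$ and $\vec m$ differ in a single place
include the familiar projection rules. The additions are that (P2) and (P3) let
the other monotone arguments vary, and that (P1) ignores monotone places in
case~(ii).

\begin{lemma}
The rules of $\mathsf N$ are sound.
\label{lma:sound}
\end{lemma}
\begin{proof}
The first four rules are clear, as is (P1) in case (i). In case (ii), raising
the arguments in the places marked $+$ to $1$ replaces a Boolean homomorphism
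(in the place marked $\oplus$) by one which is at least as large. Comparable
Boolean homomorphisms are equal. So the places marked $+$ have no effect on the
value, and (P1) and (P3) follow. For (P2), raise to $1$ every argument except
those at $j$ and at the places marked $\bullet$. This yields a function $h$ of
the $j$th argument with
$f[\vec l\,]\wedge f[\vec m]\leq h(l_j)\wedge h(m_j)=h(0)=0$.
\end{proof}

\paragraph{Setting up the proof}
Fix $\Gamma$ and $\gamma$ in $\cN_0$, and let $T$ be the set of terms of type
$p$ or $t$ that occur in them, at any depth. Let $\Delta$ be the closure of
$\Gamma$ under those rule instances which relate only literals over $T$.
Suppose $\gamma\notin\Delta$. We shall build a model of $\Gamma$ in which
$\gamma$ is false.

A set $V$ of literals over $T$, all of one type, is \emph{compatible} if there
are no $l,m\in V$ (possibly equal) with $l\sq\bar m$ in $\Delta$. A
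\emph{valuation} is a compatible set containing $s$ or $\bar s$ for each
$s\in T$ of that type. By (Refl), it cannot contain both. If a valuation
contains $l$, and $l\sq m$ is in $\Delta$, then it contains $m$. The next lemma
is the usual extension argument for two-literal clauses; compare
\cite[Sec.~3]{PM}.

\begin{lemma}
Every compatible set extends to a valuation.
\label{lma:val}
\end{lemma}
\begin{proof}
Extend it to a maximal compatible set $V$, and suppose that $V\cup\{l\}$ and
$V\cup\{\bar l\}$ are both incompatible. Then $\Delta$ contains $l\sq\bar m$
and $\bar l\sq\bar m'$, for some $m\in V\cup\{l\}$ and
$m'\in V\cup\{\bar l\}$. If $V$ is empty, (Abs) gives $\gamma\in\Delta$.
Otherwise, by (Empty), we may take $m,m'\in V$. Then (Trans) gives
$m'\sq\bar m$, contradicting the compatibility of $V$.
\end{proof}

Let $E$ be the set of valuations of type $p$, and put
$|l|=\{v\in E\mid l\in v\}$. By (Empty), the set $\{l,\bar m\}$ is incompatible
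just when $l\sq m$ is in $\Delta$. Hence Lemma~\ref{lma:val} shows that $E$ is
non-empty and that, for literals of type $p$,
\begin{equation}
|l|\subseteq|m|\quad\text{if and only if}\quad l\sq m\text{ is in }\Delta.
\label{eq:canon}
\end{equation}

\begin{lemma}
Let $f$ be a constant with $k$ places, and $w$ a valuation of the type of its
values. There is a function $f_w:\Pow(E)^k\to\{0,1\}$ which obeys the marks of
$f$ and is such that, for every literal $f[\vec l\,]$ over $T$, we have
$f_w(|l_1|,\ldots,|l_k|)=1$ if and only if $f[\vec l\,]\in w$.
\label{lma:ops}
\end{lemma}
\begin{proof}
We may define $f_w$ separately for each choice of sets in the places marked
$\bullet$. Fix such a choice, and consider the tuples $\vec l$ which match it
and for which $f[\vec l\,]$ is a literal over $T$. Call $\vec l$
\emph{positive} if $f[\vec l\,]\in w$, and \emph{negative} otherwise. For any
two of these tuples, the further premises of (P1)--(P3) are in $\Delta$,
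by~\eqref{eq:canon}.

Suppose that the place $j$ is marked $\oplus$. The literals $l_j$ with $\vec l$
positive, together with the literals $\bar m_j$ with $\vec m$ negative, form a
compatible set, by (P1)--(P3). Extend it to a valuation $v$, and let
$f_w(\vec x)=1$ just when $v\in x_j$.

Otherwise, let $I$ and $J$ be the sets of places marked $+$ and $\boxplus$,
respectively. For $j\in J$, the literals $l_j$ with $\vec l$ positive are
compatible, by (P2). Let $v_j$ be a valuation containing them. Next, let
$\vec m$ be negative, and let $j\in J$ satisfy $|m_j|\neq E$. By (P2)
and~\eqref{eq:canon}, the set
\[
\{\bar m_j\}\cup\{l_j\mid\vec l\text{ positive and }|l_j|\not\subseteq|m_j|\}
\]
is compatible. Let $v_{\vec m,j}$ be a valuation containing it. Put
$f_w(\vec x)=1$ just when
\begin{enumerate}
\item[(a)] $v_j\in x_j$ for all $j\in J$; and
\item[(b)] for each negative $\vec m$, either $x_i\not\subseteq|m_i|$ for some
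$i\in I$, or $v_{\vec m,j}\in x_j$ for some $j\in J$ with $|m_j|\neq E$.
\end{enumerate}
This function is monotone in the places of $I$. As a function of a single $x_j$
with $j\in J$, it is a conjunction of conditions which are either constant or
of the form $v\in x_j$. So it preserves intersections, and it vanishes at
$\emptyset$ by (a). A negative tuple $\vec m$ violates its own instance of (b).
A positive tuple $\vec l$ satisfies (a). It satisfies (b) as well: for each
negative $\vec m$, rule (P1) ensures that $|l_j|\not\subseteq|m_j|$ at some
active place $j$, and if $j\in J$ then $v_{\vec m,j}\in|l_j|$.
\end{proof}

\begin{theorem}
The system $\mathsf N$ is sound and complete for $\cN_0$, and the entailment
problem for $\cN_0$ is in \PTIME.
\label{theo:N0}
\end{theorem}
\begin{proof}
Soundness is Lemma~\ref{lma:sound}. Continue to suppose that
$\gamma\notin\Delta$, and write $\gamma$ as $l\sq m$. Fix a valuation $w_0$ of
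type $t$, containing $l$ and $\bar m$ if these have type $t$. If $f$ has values
of type $t$, take the function $f_{w_0}$. If $f$ has values of type $p$, take
$\vec x\mapsto\{w\in E\mid f_w(\vec x)=1\}$. Undoing the complementations gives
a denotation for $f$ which obeys its original marks. By Lemma~\ref{lma:ops} and
induction, each $s\in T$ of type $p$ denotes $|s|$, and each $s\in T$ of type
$t$ is true just when $s\in w_0$. So this structure satisfies $\Delta$ and
falsifies $\gamma$.

Thus $\Gamma\models\gamma$ if and only if $\gamma\in\Delta$. If $\Gamma$ is
finite, $\Delta$ has at most $4|T|^2$ elements and can be computed in
polynomial time.
\end{proof}

\section{$\cN_1$ and $\cN$: no bounded systems}
\label{sec:no}
A single comparison between two operators gives rise to inferences with
arbitrarily many premises. In this section, indices $i$ and $j$ range over
$\Z_n$, where $n\geq2$.

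\begin{lemma}
Let $L$ and $L'$ be lattices, and let $f,g:L\times L\to L'$ satisfy $f\leq g$.
Suppose that $f$ is monotone in its first argument and preserves binary meets
in its second, while $g$ preserves binary joins in its first argument and is
monotone in its second. Then, for all $x_i\in L$,
\[
\bigwedge_i f(x_i,x_i)\ \leq\ \bigvee_i g(x_{i+1},x_i).
\]
\label{lma:cycle}
\end{lemma}
\begin{proof}
Put $x=\bigvee_ix_i$ and $y=\bigwedge_ix_i$. Then
\[
\bigwedge_if(x_i,x_i)\leq\bigwedge_if(x,x_i)=f(x,y)\leq g(x,y)
=\bigvee_ig(x_{i+1},y)\leq\bigvee_ig(x_{i+1},x_i).\qedhere
\]
\end{proof}

The next lemma shows that no term on the right can be omitted. Subsets
$\alpha_i$ of a set $E_0$ are \emph{independent} if, for every
$S\subseteq\Z_n$, some element of $E_0$ lies in exactly those $\alpha_i$ with
$i\in S$. Given such sets, and writing $\bar x$ for $E_0\setminus x$, define
$f,g_j:\Pow(E_0)^2\to\{0,1\}$ by
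\begin{align*}
f(x,y)=1&\quad\text{iff}\quad
\bigcap_i\alpha_i\subseteq x\cap y\ \text{ and }\
\bar x\times\bar y\subseteq\bigcup_i\bar\alpha_i\times\bar\alpha_i;\\
g_j(x,y)=0&\quad\text{iff}\quad
x\subseteq\bigcup_{i\neq j}\alpha_{i+1},\ \ y\subseteq\bigcup_i\alpha_i
\ \text{ and }\ x\times y\subseteq\bigcup_{i\neq j}\alpha_{i+1}\times\alpha_i.
\end{align*}

\begin{lemma}
These functions have the following properties.
\begin{enumerate}
\item $f$ obeys $\boxplus$ in both places, and $g_j$ obeys $\add$ in both places.
\item $f(\alpha_i,\alpha_i)=1$ for all $i$, and $g_j(\alpha_{i+1},\alpha_i)=0$
for all $i\neq j$.
\item $f\leq g_j$.
\item If $x$ is $\emptyset$, $E_0$ or one of the $\alpha_i$, then the function
$g_j(x,\cdot)$ is the same for all $j$, with at most one exception.
\end{enumerate}
\label{lma:fg}
\end{lemma}
\begin{proof}
Parts 1 and 2 can be read off the definitions. The boundary conditions hold
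because $\bigcap_i\alpha_i\neq\emptyset$ and $\bigcup_i\alpha_i\neq E_0$.

For Part 3, renumber cyclically so that $j=n-1$. For $0\leq h<n$, choose $u_h$
lying in exactly $\alpha_0,\ldots,\alpha_h$, and $v_h$ lying in exactly
$\alpha_h,\ldots,\alpha_{n-1}$. Suppose that $f(x,y)=1$ and $g_j(x,y)=0$. Then
$u_{n-1}\in x$. Assume $u_h\in x$, with $h\geq1$. The pair $(u_h,v_h)$ lies in
no $\alpha_{i+1}\times\alpha_i$ with $0\leq i\leq n-2$, so $v_h\notin y$. The
pair $(u_{h-1},v_h)$ lies in no $\bar\alpha_i\times\bar\alpha_i$, so
$u_{h-1}\in x$. By induction, $u_0\in x$. This contradicts
$x\subseteq\alpha_1\cup\cdots\cup\alpha_{n-1}$.

For Part 4, we always have $g_j(E_0,y)=1$, while $g_j(\emptyset,y)=0$ just when
$y\subseteq\bigcup_i\alpha_i$. If $j\neq i$, then $g_j(\alpha_{i+1},y)=0$ just
when $y\subseteq\alpha_i$. To see that this inclusion is necessary, consider an
element which lies in $\alpha_{i+1}$ alone.
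\end{proof}

\paragraph{Setting up the proof}
Fix a lexicon containing infinitely many nouns and two constants $F$ and $G$ of
type $p\to p\to p$. Both predicate arguments of $F$ are marked $\boxplus$, and
both those of $G$ are marked $\add$. (These are the marks obeyed by
\textsf{and} and \textsf{or}.) The lexicon may contain any other constants,
of any types. Choose distinct nouns $a_i$, $b$ and $c$. Let $\Gamma_n$ consist of
\[
F\sq G,\qquad b\sq F(a_i)(a_i),\qquad G(a_{i+1})(a_i)\sq c\qquad(i\in\Z_n),
\]
and let $\gamma$ be $b\sq c$. By Lemma~\ref{lma:cycle}, $\Gamma_n\models\gamma$.

We define $n$ structures $\fA_j$. Let $E_0=\Pow(\Z_n)$, and let $f$ and $g_j$
be obtained from the independent sets $\alpha_i=\{S\in E_0\mid i\in S\}$. The
set of individuals is $E=E_0\cup\{w,\top,\bot\}$, with three new elements. We
call $x\cap E_0$ the \emph{trace} of $x\subseteq E$. The denotations of $F$ and
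$G$ in $\fA_j$ are given by the following table.
\begin{center}
\begin{tabular}{l|l|l}
 & $z\in F(x)(y)$ & $z\in G(x)(y)$\\ \hline
$z\in E_0$ & never & always\\
$z\in\{\top,\bot\}$ & iff $z\in x\cap y$ & iff $z\in x\cup y$\\
$z=w$ & iff $f(x\cap E_0,y\cap E_0)=1$ & iff $g_j(x\cap E_0,y\cap E_0)=1$
\end{tabular}
\end{center}
The noun $a_i$ denotes $\alpha_i\cup\{\top\}$, the noun $b$ denotes
$\{w,\top\}$, the noun $c$ denotes $E_0\cup\{\top\}$, and all other nouns
denote $\{\top\}$. The remaining constants have their default denotations.

By Parts 1--3 of Lemma~\ref{lma:fg}, $\fA_j$ obeys all the marks, and satisfies
every member of $\Gamma_n$ except perhaps $G(a_{j+1})(a_j)\sq c$. The statement
$\gamma$ is false in every $\fA_j$.

\begin{lemma}
Every statement has the same truth value in at least $n-2$ of the structures
$\fA_j$.
\label{lma:agree}
\end{lemma}
\begin{proof}
Write $s^j$ for the denotation of $s$ in $\fA_j$. We show by induction that,
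for every Boolean term $s$:
\begin{enumerate}
\item[(a)] $\chi(s^j)$ does not depend on $j$;
\item[(b)] if $s$ has type $p$, then $s^j\setminus\{w\}$ does not depend on
$j$, and its trace is $\emptyset$, $E_0$ or one of the $\alpha_i$;
\item[(c)] if the head of $s$ is not $G$, then $s^j$ does not depend on $j$.
\end{enumerate}
Note that every term of type $e$ denotes $\top$. The claims are clear if the
head is a noun. A head with a default denotation consults its arguments only
through $\chi$, and any term of type $p$ with such a head denotes $\emptyset$
or $E$. The denotations of $F$ and $G$ take no notice of whether their
predicate arguments contain $w$, and their values have traces $\emptyset$ and
$E_0$, respectively. Finally, $j$ affects the denotation of $G$ only at $z=w$,
whereas $\chi$ evaluates at $z=\top$. This completes the induction.

The only terms whose denotations can depend on $j$ are therefore $G$ and those
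of the forms $G(r)$ and $G(r)(r')$. By (b) and Part 4 of Lemma~\ref{lma:fg},
each term of the latter two forms has the same denotation for all $j$, with at
most one exception. This proves the lemma for statements in which neither side
is $G$ or $\bar G$.

In the remaining statements, $G$ is compared with itself, with $F$, or with a
term whose head has a default denotation. By (c), the denotation of such a term
is independent of $j$. As a function of $(x,y,z)$, it is constant, or tests one
of $x$ and $y$ for the presence or absence of $\top$. Now the map $i\mapsto i+1$
induces a permutation of $E$ fixing $w$, $\top$ and $\bot$, and hence an
automorphism of the Boolean algebra $D_{p\to p\to p}$. This automorphism sends
$G^j$ to $G^{j+1}$, and fixes $F^j$ and the functions just described. So these
statements have the same truth value in all the $\fA_j$.
\end{proof}

\begin{theorem}
For every $k\geq1$, we have $\Gamma_{2k+3}\models\gamma$ but
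$\Gamma_{2k+3}\not\vdash_k\gamma$. Hence there is no complete bounded proof
system for $\cN_1$ or for $\cN$. In particular, the projectivity calculus is
incomplete, and remains so after the addition of finitely many sound rules and
\emph{reductio ad absurdum}.
\label{theo:no}
\end{theorem}
\begin{proof}
Let $n=2k+3$. Assign to each statement the truth value which it has in at least
$n-2$ of the $\fA_j$. This value exists by Lemma~\ref{lma:agree}, and is unique
since $n\geq5$. The assignment makes every member of $\Gamma_n$ true, and
$\gamma$ false. Given any $k$ statements, at most $2k<n$ of the structures
disagree with the assignment on one of them. So some $\fA_j$ agrees with it on
all $k$. The assignment therefore satisfies every valid compound in at most $k$
statements.
\end{proof}

\paragraph{Other semantics}
Presentations of this logic differ in detail. The proof uses only two facts
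about the class of admissible interpretations: Lemma~\ref{lma:cycle} applies to
all of them, and the $\fA_j$ are among them. So the theorem still holds, with
validity understood accordingly, if we admit arbitrary Boolean algebras or
bounded lattices as domains, admit function spaces which are not full, or drop
the boundary conditions. It also holds if we admit only finite structures.

MacCartney and Manning assume that expressions are \emph{non-vacuous}, that is,
denote neither $0$ nor $1$. In $\fA_j$, every predicate built from $F$, $G$ and
nouns contains $\top$ and omits $\bot$, so every term built from them is
non-vacuous. For the lexicon consisting of just these constants, the theorem
therefore holds under that assumption too.

\section{$\cN_1$ and $\cN$: complexity}
\label{sec:complexity}
\subsection{Lower bounds}
A statement says that a clause of two literals holds at every point. Our first
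step is to remove the restriction to two literals. A \emph{constraint} is a
Boolean circuit whose inputs are terms of a single Boolean type $\tau$. It
holds in a structure if it evaluates to $1$ at every point of $\tau$.

\begin{lemma}
From a finite set $\Psi$ of constraints one can compute, in polynomial time, a
set $\Gamma$ of statements over a larger lexicon, such that every model of
$\Gamma$ satisfies $\Psi$, and every model of $\Psi$ with at least eight
individuals expands to a model of $\Gamma$. If the original lexicon is plain,
so is the new one.
\label{lma:constraints}
\end{lemma}
\begin{proof}
Introduce a new constant for each gate, with all places marked $\bullet$. This
reduces the problem to constraints of the form $l_0\vee l_1\vee l_2$. For each
of these, of type $\tau$, take new nouns $a_0,a_1,a_2$ and new constants $F,G$
of type $p\to p\to\tau$. Mark the first two places of $F$ with $\boxplus$, the
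first two of $G$ with $\add$, and all others with $\bullet$. Replace the
constraint by
\[
F\sq G,\qquad\overline{F(a_i)(a_i)}\sq F(a_i)(a_i),\qquad
G(a_{i+1})(a_i)\sq l_i\qquad(i\in\Z_3).
\]
These statements imply the constraint, by Lemma~\ref{lma:cycle}. Conversely,
suppose that the constraint holds. Let the $a_i$ denote independent subsets of
$E$. For each point $z$ of $\tau$, choose $j$ such that $l_j$ holds at $z$, and
put $F(x,y,z)=f(x,y)$ and $G(x,y,z)=g_j(x,y)$. By Lemma~\ref{lma:fg}, the marks
are obeyed and the statements hold.
\end{proof}

Constraints can also require a term $s$ to \emph{ignore} a given Boolean place.
We equate $s$ with two new constants, one marked $+$ and one marked $-$ at that
place, and both marked $\bullet$ elsewhere.

We reduce from a tiling problem. An instance consists of a finite set $C$ of
colours, relations $H_{10},H_{01}\subseteq C^2$, a colour $c_0$, and an integer
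$d\geq2$. Put $N=2^{2^d}$, and let $H_{00}$ be the identity on $C$. The variable
$\delta=(\delta_0,\delta_1)$ ranges over $(0,0)$, $(1,0)$ and $(0,1)$. A
\emph{tiling} is a map $\theta:\Z_N^2\to C$ such that $\theta(0,0)=c_0$ and
$(\theta(\xi),\theta(\xi+\delta))\in H_\delta$ for all $\xi$ and $\delta$.

\begin{proposition}
Deciding whether a tiling exists is \NTWO-hard if $d$ is written in unary, and
\NTHREE-hard if $d$ is written in binary.
\label{prop:tiling}
\end{proposition}
\begin{proof}
By \cite[Theorem~6.1.2]{BGG}, acceptance by a time-bounded nondeterministic
Turing machine reduces to tiling a torus, with an initial segment of one row
prescribed by the input. Any torus will do whose sides exceed the time and space
bounds by at least two. The prescribed segment can be forced from its first
cell, by giving each of its positions a private copy of the colour concerned.
\end{proof}

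\paragraph{Coding the torus}
Let $U$ be the set of bit strings $u=(u(0),\ldots,u(d))$. We also write
$u=(h,q)$, where $h=u(d)$ and $q=\sum_{j<d}u(j)2^j$. We identify a set
$X\subseteq U$ with the pair $(\xi_0,\xi_1)\in\Z_N^2$ such that the $q$th binary
digit of $\xi_h$ is $X(h,q)$. Put $X^1=X$ and $X^0=U\setminus X$. Similarly, for
a bit $\varepsilon$, put $\varepsilon^1=\varepsilon$ and
$\varepsilon^0=1-\varepsilon$.

For $R\subseteq U^3$ and $\beta\in\{0,1\}^3$, say that $(X_1,X_2,X_3)$
\emph{avoids} $(R,\beta)$ if
$X_1^{\beta_1}\times X_2^{\beta_2}\times X_3^{\beta_3}$ is disjoint from $R$.
Let $\cF_\delta$ consist of the following pairs.
\begin{center}
\begin{tabular}{l|l}
Condition defining $R$ & Condition on $\beta$\\ \hline
$u_3=(h,0)$ \ (one relation for each $h$) & $\beta_3\neq\delta_h$\\
$u_1=u_2=u_3$ & $\beta_2\not\equiv\beta_1+\beta_3\pmod2$\\
$u_1=u_2=(h,q)$ and $u_3=(h,q+1)$, for some $h,q$ &
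$\beta_3\neq\beta_1(1-\beta_2)$
\end{tabular}
\end{center}
To avoid all these pairs is to satisfy the equations of binary addition, with
$X_3$ as the string of carries. Hence
\begin{equation}
X_2=X_1+\delta\ \text{ iff, for some $X_3$, $(X_1,X_2,X_3)$ avoids every pair
in $\cF_\delta$.}
\label{eq:add}
\end{equation}
Let $\cF_*$ consist of the pairs $(U^3,\beta)$ with $\beta_1=1$. A triple avoids
every pair in $\cF_*$ just when $X_1=\emptyset$.

For $j<d$, the \emph{pattern} of $(u_1,u_2,u_3)$ at $j$ consists of the six bits
$u_i(j+a)$, where $1\leq i\leq3$ and $a\in\{0,1\}$. Each of our five relations
$R$ is the set of triples having no \emph{forbidden} pattern at any $j$, where
the forbidden patterns depend only on $R$ and on whether $j$ is $0$, $d-1$ or
neither. This is obvious except for the condition that $u_3$ succeeds $u_1$.
That condition says that the two strings differ at position $0$, agree at
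position $d$, and, for each $j<d$, differ at position $j+1$ just when
$(u_1(j),u_3(j))=(1,0)$.

\paragraph{The constraints}
Let $\tau=p\to p\to p\to p\to t$, with points written $(x_0,x_1,x_2,x_3)$. We
define a set $\Psi$ of constraints in three groups. Unless otherwise stated,
constants have type $\tau$ and places are marked $\bullet$.

The first group supplies \emph{labels}. For $0\leq i\leq3$, take constants
$B_{i,r}$, one for each binary digit of $2d+2$, which ignore all places but the
$i$th. Their values at a point are the digits of a number $\lambda_i$, which
depends only on $x_i$. We need:
\begin{equation}
\text{each $\lambda_i$ takes all the values $0,\ldots,2d+1$.}
\label{eq:labels}
\end{equation}
If $d$ is given in unary, take a noun $o_\lambda$ for each $\lambda\leq2d+1$,
and prescribe the truth values of the sentences
$B_{i,r}(o_\lambda)(o_\lambda)(o_\lambda)(o_\lambda)$ so that
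$\lambda_i(o_\lambda)=\lambda$.

If $d$ is given in binary, do this for $\lambda=0$ only. Add constants
$B'_{i,r}$, constrained to be the complements of the $B_{i,r}$, and constants
$\Phi_i$ of type $\tau\to\tau$ whose first place is marked $\boxplus$. Impose the
following constraint for each $i$ and $r$: if $\lambda_i\leq2d$, then
$\Phi_i(B_{i,r})$ or $\Phi_i(B'_{i,r})$ holds, according as the $r$th digit of
$\lambda_i+1$ is $1$ or $0$. Suppose that $\lambda_i=\lambda\leq2d$ at a point
$z$, and let $Y$ be the set of points at which $\lambda_i=\lambda+1$. Since
$\Phi_i$ preserves meets, $z\in\Phi_i(Y)$. Since $\Phi_i(0)=0$, the set $Y$ is
non-empty. So \eqref{eq:labels} holds in this case too.

The second group describes avoidance. For $1\leq i\leq3$ and bits
$b,a,\varepsilon$, take constants $W_{i,b}$ and $S_{i,b,a,\varepsilon}$ whose
$i$th place is marked $-$ if $b=1$, and $+$ if $b=0$. For each pair $(R,\beta)$
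above, take a constant $Q_{R,\beta}$ which ignores place $0$, and whose $i$th
place ($1\leq i\leq3$) is marked $\aadd$ if $\beta_i=1$, and $\boxplus$ if
$\beta_i=0$. The constraints are as follows.
\begin{enumerate}
\item[(C1)] If $\lambda_i\leq2d+1$, then $W_{i,b}$.
\item[(C2)] If $\lambda_0=2j$ and $\lambda_i=2(j+a)+\varepsilon^b$ for some $j$
with $j+a\leq d$, then $S_{i,b,a,\varepsilon}$.
\item[(C3)] $Q_{R,\beta}$ holds if $W_{i,\beta_i}$ holds for $i=1,2,3$ and either
\begin{enumerate}
\item[(a)] for some $i$, both $S_{i,\beta_i,0,0}$ and $S_{i,\beta_i,0,1}$ hold; or
\item[(b)] $\lambda_0=2j$ with $j<d$, and for some pattern
$(\varepsilon_{i,a})$ forbidden by $R$ at $j$, all six terms
$S_{i,\beta_i,a,\varepsilon_{i,a}}$ hold.
\end{enumerate}
\end{enumerate}

The third group describes the tiling. For $c\in C$, take a constant $K_c$ which
ignores all places but place $1$, and a constant $L_c$ which ignores all places
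but place $2$.
\begin{enumerate}
\item[(C4)] Some $K_c$ holds, and some $L_c$ holds.
\item[(C5)] If $K_c$ and $L_{c'}$ hold, and $Q_{R,\beta}$ holds for all
$(R,\beta)\in\cF_\delta$, then $(c,c')\in H_\delta$.
\item[(C6)] If $Q_{R,\beta}$ holds for all $(R,\beta)\in\cF_*$, then $K_{c_0}$.
\end{enumerate}
The conditions on labels are computed by circuits of size polynomial in
$\log d$. So in both versions $\Psi$ can be constructed in polynomial time. In
the unary version, its lexicon is plain.

\begin{lemma}
If a tiling exists, then $\Psi$ has a model with at least eight individuals.
\label{lma:tileToModel}
\end{lemma}
\begin{proof}
Let $\theta$ be a tiling. Put $E=U\cup\{\top,\bot\}$ and, for $j\leq d$,
\[
y_{2j+\varepsilon}=\{u\in U\mid u(j)=\varepsilon\}\cup\{\top\}.
\]
In each place, give $y_\lambda$ the label $\lambda$, and all other sets the
label $2d+2$. Let $o_\lambda$ denote $y_\lambda$. In the binary version, let
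$\Phi_i(Y)$ hold at a point just when $\lambda_i=\lambda\leq2d$ there and
$(y_{\lambda+1},y_{\lambda+1},y_{\lambda+1},y_{\lambda+1})\in Y$. Writing
$X_i=x_i\cap U$, interpret the other constants by the following conditions:
\begin{align*}
W_{i,1}&:\ \bot\notin x_i, \qquad\qquad W_{i,0}:\ \top\in x_i,\\
S_{i,b,a,\varepsilon}&:\ \lambda_0=2j\text{ with }j+a\leq d,\text{ and }
u(j+a)=\varepsilon\text{ for all }u\in X_i^b,\\
Q_{R,\beta}&:\ \text{all three $W_{i,\beta_i}$ hold, and $(X_1,X_2,X_3)$ avoids
$(R,\beta)$},\\
K_c&:\ \theta(X_1)=c, \qquad\quad L_c:\ \theta(X_2)=c.
\end{align*}
All marks are obeyed; the conjuncts $W_{i,\beta_i}$ provide the boundary
conditions for $Q_{R,\beta}$. The first group of constraints, and (C1), (C2) and
(C4), hold by construction. In (C3), alternative (a) makes some $X_i^{\beta_i}$
empty, while (b) gives every triple in the product a forbidden pattern. Either
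way, $(R,\beta)$ is avoided. Finally, (C5) follows from~\eqref{eq:add}, and (C6)
from $\theta(0,0)=c_0$.
\end{proof}

\begin{lemma}
If $\Psi$ has a model, then a tiling exists.
\label{lma:modelToTile}
\end{lemma}
\begin{proof}
Let $J=\{0,\ldots,d\}$. By~\eqref{eq:labels}, for $1\leq i\leq3$ and $j\in J$ we
can choose sets $y^i_{j,\varepsilon}$ with
$\lambda_i(y^i_{j,\varepsilon})=2j+\varepsilon$. We know nothing about how these
sets overlap. For $u\in U$ and $j\in J$, put
\begin{align*}
P^{i,1}_u&=\bigcap_{j\in J}y^i_{j,u(j)}, & P^{i,1}_j&=y^i_{j,0}\cap y^i_{j,1},\\
P^{i,0}_u&=\bigcup_{j\in J}y^i_{j,1-u(j)}, & P^{i,0}_j&=y^i_{j,0}\cup y^i_{j,1}.
\end{align*}
For $X\subseteq U$, define $[X]_i=\bigcup_{k\in X\cup J}P^{i,1}_k$. We claim that
\begin{equation}
[X]_i\ \supseteq\bigcap_{k\in X^0\cup J}P^{i,0}_k.
\label{eq:code}
\end{equation}
Let $z$ belong to the right-hand side. If $z$ lies in some $P^{i,1}_j$ with
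$j\in J$, we are done. Otherwise, for each $j$ there is exactly one bit $u(j)$
with $z\in y^i_{j,u(j)}$. Then $z\notin P^{i,0}_u$, so $u\in X$, and
$z\in P^{i,1}_u\subseteq[X]_i$.

Suppose now that $(X_1,X_2,X_3)$ avoids one of our pairs $(R,\beta)$. We show
that $Q_{R,\beta}$ holds whenever $x_i=[X_i]_i$ for $i=1,2,3$. First consider
arguments $x_i=P^{i,\beta_i}_{k_i}$, with $k_i\in X_i^{\beta_i}\cup J$. Each is
an intersection of labelled sets if $\beta_i=1$, and a union of them if
$\beta_i=0$. By the marks on $W_{i,\beta_i}$ and $S_{i,\beta_i,a,\varepsilon}$,
whatever (C1) and (C2) assert of these constants at one of those labelled sets
remains true when it is replaced by $x_i$. In particular, all three
$W_{i,\beta_i}$ hold. There are two cases.
\begin{itemize}
\item Some $k_i$ is an index $j\in J$. Choose $x_0$ with label $2j$. Then
alternative (a) of (C3) holds.
\item All $k_i$ lie in $U$. Then $(k_1,k_2,k_3)\notin R$, so this triple has a
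forbidden pattern at some $j<d$. Choose $x_0$ with label $2j$. Then
$S_{i,\beta_i,a,k_i(j+a)}$ holds for all $i$ and $a$, and so does
alternative~(b).
\end{itemize}
Thus $Q_{R,\beta}$ holds for some $x_0$, and hence for every $x_0$. Now apply the
marks of $Q_{R,\beta}$, one place at a time. It still holds when each $x_i$ is
the union (if $\beta_i=1$) or the intersection (if $\beta_i=0$) of the finite,
non-empty family of sets $P^{i,\beta_i}_k$ with $k\in X_i^{\beta_i}\cup J$. The
union is $[X_i]_i$. The intersection is included in $[X_i]_i$,
by~\eqref{eq:code}, and $Q_{R,\beta}$ is monotone in that place. So
$Q_{R,\beta}$ holds as claimed.

Let $K(X)$ be the set of colours $c$ such that $K_c$ holds when $x_1=[X]_1$, and
let $L(X)$ be the set of those such that $L_c$ holds when $x_2=[X]_2$. Both are
non-empty, by (C4). By~\eqref{eq:add}, the previous paragraph and (C5), we have
$K(X)\times L(X+\delta)\subseteq H_\delta$. Taking $\delta=(0,0)$ shows that
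$K(X)$ and $L(X)$ are the same singleton, say $\{\theta(X)\}$. By (C6),
$\theta(\emptyset)=c_0$. Hence $\theta$ is a tiling.
\end{proof}

\subsection{Upper bounds}
The domains of higher types are too large to be guessed, even over one
individual. We replace them by subalgebras, recording enough information to
recover a structure afterwards.

Fix an input $\Gamma,\gamma$ of length $n$, and let $T$ be the set of its
subterms. Let $\cA$ be the least set of types containing the places of the
constants in $T$ and the places of its own members. Both $T$ and $\cA$ have at
most $n$ elements, and each type involved has at most $n$ places. Put
$\kappa=3n^22^n$. Let $M=2^{2n}$ if the lexicon is plain, and $M=2^\kappa$
otherwise. Call a type \emph{small} if $e$ does not occur in it and it has fewer
than $2M$ points. This does not depend on $E$, and the places of a small type
are small.

A \emph{sketch} consists of the following data.
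\begin{itemize}
\item For each $\sigma\in\cA$, a finite non-empty set $B_\sigma$. If $\sigma$ is
Boolean, then $B_\sigma=\Pow(A_\sigma)$ for some non-empty $A_\sigma$. For a
Boolean type $\tau$ with places $\sigma_1,\ldots,\sigma_k\in\cA$, we write
$\Pi_\tau=B_{\sigma_1}\times\cdots\times B_{\sigma_k}$.
\item For each Boolean $\sigma\in\cA$, a map $\rho_\sigma:A_\sigma\to\Pi_\sigma$.
\item For each $s\in T$ of Boolean type $\tau$, a \emph{table}
$\hat s\subseteq\Pi_\tau$.
\item For each $r\in T$ whose type $\sigma$ is in $\cA$, an element
$\check r\in B_\sigma$.
\end{itemize}
These data must satisfy the following conditions.
\begin{enumerate}
\item[(S1)] The tables of the constants obey their marks.
\item[(S2)] The table of $s(r)$ is $\{z\mid(\check r,z)\in\hat s\}$.
\item[(S3)] If $r$ has Boolean type $\sigma\in\cA$, then
$\check r=\rho_\sigma^{-1}(\hat r)$.
\item[(S4)] If all places of $\sigma$ are small, then $\rho_\sigma$ is injective.
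\item[(S5)] $|B_e|\leq\kappa$ (if $e\in\cA$) and $|A_\sigma|<2M$. If $\sigma$ is
not small, then $|A_\sigma|\leq M$.
\item[(S6)] When terms are read as their tables, $\Gamma$ is true and $\gamma$
is false.
\end{enumerate}

\begin{lemma}
If $\Gamma\not\models\gamma$, then there is a sketch.
\label{lma:toSketch}
\end{lemma}
\begin{proof}
Take a model of $\Gamma$ in which $\gamma$ is false. Call two points of a type
\emph{alike} if they lie in the denotations of the same terms of $T$ of that
type. \emph{Select} a point at which $\gamma$ fails and, for each Boolean
$\sigma\in\cA$, one point from each class of alike points. Call an element
\emph{distinguished} if it is the denotation of a term of $T$ or a coordinate of
a selected point. There are at most $n+n(n2^n+1)\leq\kappa$ distinguished
elements. If the lexicon is plain, then $\cA\subseteq\{e,p\}$, and the points of
$p$ are individuals; so at most $2n$ elements of $D_p$ are distinguished.

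Let $B_e$ be the set of distinguished individuals, or any singleton if there are
none. For Boolean $\sigma\in\cA$, let $A_\sigma$ be a partition of the points of
$\sigma$ into cells. If $\sigma$ is small, the cells are the singletons.
Otherwise they are the atoms of the subalgebra generated by the distinguished
elements of $D_\sigma$, and there are at most $M$ of them. Identify $B_\sigma$
with the subalgebra of unions of cells. Then $\Pi_\tau$ is a set of points of
$\tau$ which contains the selected ones.

Let $\check r$ be the denotation of $r$, and let $\hat s$ be the denotation of
$s$ restricted to $\Pi_\tau$. If all places of $\sigma$ are small, then
$\Pi_\sigma$ contains every point of $\sigma$, and we let $\rho_\sigma$ choose a
member of each cell. Otherwise, we let $\rho_\sigma$ send each cell to a selected
point which is alike to its members. In both cases, a cell is included in the
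denotation of $r$ just when its image under $\rho_\sigma$ belongs to that
denotation. This gives (S3). The other conditions are immediate.
\end{proof}

\begin{lemma}
If there is a sketch, then $\Gamma\not\models\gamma$.
\label{lma:fromSketch}
\end{lemma}
\begin{proof}
Let $E$ be infinite. By recursion on $\sigma\in\cA$, we define surjections
$h_\sigma:D_\sigma\to B_\sigma$. If $\sigma$ is Boolean, $h_\sigma$ will be a
Boolean homomorphism. If $\sigma$ is not small, each fibre of $h_\sigma$ will
have at least $M$ elements. Once the maps for the places of $\tau$ are defined,
we write $\pi_\tau$ for their product, which maps the points of $\tau$ onto
$\Pi_\tau$.

Let $h_e$ be any surjection with infinite fibres. For Boolean $\sigma$, choose an
injection $\iota$ from $A_\sigma$ to the points of $\sigma$ such that
$\pi_\sigma\circ\iota=\rho_\sigma$. If all places of $\sigma$ are small, this is
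possible by (S4). Otherwise, the fibres of $\pi_\sigma$ have at least $M$
elements, and $\sigma$ is not small, so it is possible by (S5). Put
$h_\sigma(x)=\iota^{-1}(x)$, which defines a surjective homomorphism. If $\sigma$
is not small, it has at least $2M$ points (infinitely many, if $e$ occurs in it).
At least $M$ of these lie outside the range of $\iota$, so the fibres of
$h_\sigma$ have at least $2^M$ elements. This completes the recursion.

Let each constant $r\in T$ of type $e$ denote an element of $h_e^{-1}(\check r)$.
Let each constant $s\in T$ of Boolean type $\tau$ denote $\pi_\tau^{-1}(\hat s)$.
Give all other constants their default denotations. The marks are obeyed, by
(S1) and because the $h_\sigma$ are homomorphisms.

We claim that every $s\in T$ of Boolean type $\tau$ denotes
$\pi_\tau^{-1}(\hat s)$. If this holds for a term $r$ of type $\sigma\in\cA$, then
$h_\sigma$ maps the denotation of $r$ to
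$\iota^{-1}(\pi_\sigma^{-1}(\hat r))=\check r$, by (S3). The claim therefore
follows by induction, using (S2). Since $\pi_\tau$ is surjective, $\pi_\tau^{-1}$
is an embedding of Boolean algebras. By (S6), the structure satisfies $\Gamma$
and falsifies $\gamma$.
\end{proof}

\begin{theorem}
The entailment problem is co-\NTWO-complete for $\cN_1$, and
co-\NTHREE-complete for $\cN$.
\label{theo:complexity}
\end{theorem}
\begin{proof}
By (S5), a sketch has size $2^{O(nM)}$, and it can be guessed and checked in time
$2^{O(nM)}$. (To recognize the small types, count points by recursion on the
type, stopping when the count reaches $2M$.) This bound is doubly exponential in
$n$ for plain lexicons, and triply exponential in general. The upper bounds
follow by Lemmas~\ref{lma:toSketch} and~\ref{lma:fromSketch}.

For the lower bounds, Lemmas~\ref{lma:constraints}, \ref{lma:tileToModel}
and~\ref{lma:modelToTile} transform a tiling instance, in polynomial time, into a
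set $\Gamma$ of statements which is satisfiable just when a tiling exists. If
$b$ and $c$ are distinct new nouns, then $\Gamma$ is satisfiable just when
$\Gamma\not\models b\sq c$. The lexicon is plain when $d$ is given in unary. Now
apply Proposition~\ref{prop:tiling}.
\end{proof}

\section{Relation to other work}
\paragraph{Calculi for exclusion}
The relations, and the operations of composition and projection, are due to
MacCartney and Manning~\cite{MM}. The marks and their use in a typed calculus
are due to Icard~\cite{Icard}. Classes of functions such as the anti-additive
ones were already familiar from the study of negative polarity~\cite{Zwarts}.
The semantics used here is the standard one, with two truth values and full
function spaces. Theorems~\ref{theo:N0} and~\ref{theo:complexity} are asserted
for that semantics, while Theorem~\ref{theo:no} has the wider scope described
after its proof. We know of no earlier completeness theorem, or determination of
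the complexity of entailment, for the logic with these marks.

\paragraph{Calculi for monotonicity}
When the only relation is inclusion and the only marks are $\bullet$, $+$ and
$-$, there are complete calculi. Icard and Moss~\cite{IM13} and Icard, Moss and
Tune~\cite{IMT} treat hierarchies of monotone and antitone functions. The closest
setting to ours is that of Moss and Icard~\cite{MI}, who prove completeness for
variable-free terms over full hierarchies, assuming that any two elements of a
base preorder have an upper and a lower bound. Theorem~\ref{theo:no} shows that
such results do not extend to additive and multiplicative operators. Indeed,
$\Gamma_n$ and $\gamma$ use only inclusion, so the obstruction arises before
exclusion is mentioned at all.

\paragraph{Non-axiomatizability}
A standard way to rule out a calculus is to exhibit a set which is closed under
all sound rules with $k$ premises, but not under entailment. It was used for
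database dependencies by Casanova, Fagin and Papadimitriou~\cite{CFP}.
Pratt-Hartmann and Moss~\cite{PM} showed, for the relational syllogistic with
negated nouns, that \emph{reductio} can be defeated as well, if the set decides
every sentence and is approximated by structures which each break one link of a
chain. The proof of Theorem~\ref{theo:no} uses their technique, with the set
obtained by majority vote. The additional ingredients are the cyclic inference
of Lemma~\ref{lma:cycle} and the structures which break it.

\paragraph{Techniques in the complexity proofs}
The functions $f$, $g_j$ and $Q_{R,\beta}$ are defined from relations in the
manner of J\'onsson and Tarski~\cite{JT}. Naming the gates of a circuit is
Tseitin's device~\cite{Tseitin}. Tiling a torus whose coordinates are
exponentially long counters is a familiar route to \NTWO-hardness; see, for
example, Kazakov~\cite{Kazakov}. The particular difficulty here is that the
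language has no variables, and so cannot say directly that two arguments are
equal. This is why Lemma~\ref{lma:modelToTile} uses a separate coding in each
place.

\section{Conclusions}
We have answered the completeness question for the natural logic of inclusion
and exclusion in the negative, for all bounded proof systems at once. We have
also shown that the logic is decidable, and determined its complexity.
Fig.~\ref{fig:summary} collects the results. For operators on predicates,
composition and a slight extension of projection capture every valid inference,
so long as only predicates and sentences are compared. One comparison between two
binary operators is enough to rule out a bounded system, and unrestricted
comparisons raise the complexity from \PTIME{} to co-\NTWO.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Language & Complete proof system & Entailment\\ \hline
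$\cN_0$ & rules with at most two premises & in \PTIME\\
$\cN_1$ & no bounded system & co-\NTWO-complete\\
$\cN$ & no bounded system & co-\NTHREE-complete\\ \hline
\end{tabular}
\end{center}
\caption{Proof systems and complexity for the three languages.}
\label{fig:summary}
\end{figure}

We have not determined whether rules which introduce fresh constants can yield a
finite complete calculus for $\cN$.

\end{document}
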